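\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,hyperref}
\usepackage[margin=24mm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Cz}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\bm F}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\eps}{\varepsilon}

\begin{document}

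\title[Powers averaging in all unitary representations]{Powers averaging in all unitary representations of outer automorphism groups of Thompson-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the outer automorphism group of the topological full group of a Cuntz--Krieger groupoid, for instance $\Out(V)$, or the mapping class group of an infinite irreducible shift of finite type. We prove a form of Powers averaging for arbitrary positive definite functions on $\Gamma$. It follows that $\Gamma$ shares several rigidity properties of higher rank lattices. Every faithful unitary representation weakly contains the regular representation, the regular character is the only faithful extremal character, every faithful ergodic probability measure preserving action is essentially free, and every faithful minimal action is topologically free. The first and last statements also hold for the automorphism group of the shift modulo the powers of the shift.
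\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Thompson-like groups and their outer automorphism groups}
Let $E$ be a finite strongly connected directed graph which is not a single cycle, and let $\cG_E$ be its Cuntz--Krieger groupoid. The topological full groups $\F(\cG_E)$ were studied by Matui \cite{Mat15}. They include Thompson's group $V$ and all the Higman--Thompson groups $V_{n,r}$, and following \cite{BLT} we call them \emph{Thompson-like}. Bleak, Cameron, Maissel, Navas and Olukoya described the automorphisms of $V_{n,r}$ by transducers and showed that $\Out(V_{n,r})$ is infinite \cite{BCMNO}. Bruce, Li and Takeishi then constructed a topologically free boundary action of $\Out(\F(\cG_E))$ on the Hilbert cube, and deduced that this group is C*-simple \cite{BLT}. Their paper is the starting point of the present one. Results of this kind depend on the particular groupoid, since every countable group is the outer automorphism group of some topological full group \cite{BT}.

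\subsection*{Mapping class groups of shifts of finite type}
Let $(X,\sigma)$ be the two-sided edge shift of $E$. Its \emph{mapping class group} $\MCG(X)$ is the group of self flow equivalences of the mapping torus, up to isotopy. Boyle and Chuysurichay showed that it acts faithfully and highly transitively on the periodic orbits, has trivial centre, and is not residually finite \cite{BC18}. Continuous orbit equivalence is closely related to flow equivalence \cite{MM14,CEOR}, and we shall treat $\Out(\F(\cG_E))$ and $\MCG(X)$ together.

\subsection*{C*-simplicity and rigidity of representations}
C*-simplicity of a group $\Gamma$ concerns only the representations which are weakly contained in the regular representation $\lambda$. By work of Haagerup and Kennedy \cite{Haa,Ken}, it is equivalent to the averaging property introduced by Powers \cite{Pow}. In terms of states, this property says that the regular character $\delta_e$ lies in the closed convex hull of the conjugates of any state on $C^*_r(\Gamma)$.

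For lattices in higher rank simple Lie groups with trivial centre, one has information about \emph{all} representations and actions. Their ergodic actions on non-atomic probability spaces are essentially free, by Stuck and Zimmer \cite{SZ}. Their only infinite-dimensional extremal character is $\delta_e$, by Bekka \cite{Bek} and Peterson \cite{Pet}. Boutonnet and Houdayer proved that their weakly mixing representations weakly contain $\lambda$, and that their minimal actions on infinite compact spaces are topologically free \cite{BH}. These phenomena were axiomatised as \emph{charmenability} and \emph{charfiniteness} in \cite{BBHP}; see also \cite[Section~9.F]{BdlH} for general linear groups over infinite fields. None of them follows from C*-simplicity, as free groups show.

The groups $\F(\cG_E)$ themselves have only part of this rigidity. The characters of the Higman--Thompson groups were classified by Dudko and Medynets \cite{DM}. However, the action of $\F(\cG_E)$ on the Cantor set is faithful and minimal without being topologically free. The permutation representation on one of its orbits is faithful but does not weakly contain $\lambda$, because it annihilates $(1-g)(1-h)$ whenever $g$ and $h$ have disjoint supports. We show that the outer automorphism groups have no exceptional actions or representations of this kind.

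\subsection*{The main result}
For a vector $\xi$ in a unitary representation $\pi$, write $\varphi_\xi(g)=\langle\pi(g)\xi,\xi\rangle$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be $\Out(\F(\cG_E))$ or $\MCG(X)$. Then $\Gamma$ has a smallest non-trivial normal subgroup $N$, and the following holds. Let $\pi$ be any unitary representation of $\Gamma$, let $P$ be the projection onto the $N$-invariant vectors, and let $\xi$ be a unit vector. Then
\[
\varphi_{P\xi}+(1-\|P\xi\|^2)\,\delta_e
\]
is a pointwise limit of convex combinations of the functions $\varphi_{\pi(h)\xi}$ with $h\in N$.
\end{theorem}

Thus invariant vectors of $N$ are the only obstruction to averaging a positive definite function to $\delta_e$. This has the following consequences, which apply in particular to all the groups $\Out(V_{n,r})$.

\begin{corollary}\label{cor:main}
Let $\Gamma$ and $N$ be as in Theorem~\ref{thm:main}.
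\begin{enumerate}[(1)]
\item Every unitary representation of $\Gamma$ either is trivial on $N$ or weakly contains $\lambda$.
\item Every minimal action of $\Gamma$ on a compact Hausdorff space is either trivial on $N$ or topologically free. Every confined subgroup of $\Gamma$, and hence every member of a non-trivial uniformly recurrent subgroup, contains $N$.
\item Every character of $\Gamma$ is a convex combination of $\delta_e$ and a character of $\Gamma/N$.
\item In every probability measure preserving action of $\Gamma$, almost every stabiliser is trivial or contains $N$.
\item If $\pi$ is a unitary representation such that $\pi|_N$ has no almost invariant vectors, then $C^*_\pi(\Gamma)$ has the Dixmier property, a unique tracial state and a unique maximal ideal. Its simple quotient is $C^*_r(\Gamma)$.
\item The group $N$ is simple, non-amenable and charfinite. It has exactly two extremal characters, and $C^*(N)$ has exactly two maximal ideals.
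\end{enumerate}
\end{corollary}

The case $\pi=\lambda$ of (5) recovers the C*-simplicity theorem of \cite{BLT}, with a different proof, and extends it to $\MCG(X)$. By (2), the topological freeness of the boundary action in \cite{BLT} is shared by every faithful minimal action. The quotient $\Gamma/N$ cannot be left out of the statements: for $\MCG(X)$ it surjects onto the automorphism group of the Bowen--Franks group \cite{Boy02}. We do not compute this quotient here.

\subsection*{Outline of the proof}
In Section~\ref{sec:codes} we realise all our groups inside one group $\cM$ of permutations of the periodic orbits of $X$. Its elements are given by \emph{flow codes}, a variant of the notion from \cite{BCE}. For $\Out(\F(\cG_E))$ this uses the faithfulness theorem of \cite{BLT}.

In Section~\ref{sec:markers} we consider the infinite alternating groups which permute the first return paths at a vertex. They are in the tradition of the marker automorphisms of \cite{BLR} and the marker COEs of \cite{BLT}. The main dynamical step is Proposition~\ref{prop:commute}. Suppose that $g\in\cM$ moves a periodic orbit $\omega$, and let $K$ be a finite alternating group which permutes the possible positions of a defect inside a long stretch of $\omega$. Then $K$ commutes with $gKg^{-1}$. Commuting conjugates are the basis of the arguments for micro-supported groups in \cite{DM,LBMB}, where they come from disjoint supports. Here they come from local patterns which cannot overlap. The gain is that a single $K$ works for all the elements of a given finite subset of $\cM\setminus\{e\}$.

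In Section~\ref{sec:averaging} we turn this into a norm estimate in the \emph{full} group C*-algebra. By Schur orthogonality, the average of the $K$-conjugates of $g$ is close to $Q_KgQ_K$, where $Q_K$ is the projection onto the $K$-invariant vectors. A count of double cosets extends the estimate to finite groups which exhaust an infinite alternating group. Averaging by conjugation can therefore imitate the projection onto the invariant vectors of that group. We compose such projections, use Halperin's theorem to reach $P$, and remove the error terms by high transitivity. The consequences are derived in Section~\ref{sec:consequences}.

\subsection*{Automorphism groups of shifts of finite type}
The finite groups $K$ above consist of automorphisms of $(X,\sigma)$. Part of the argument therefore applies to the classical group $\Aut(X)$ of homeomorphisms commuting with $\sigma$, although this group is residually finite \cite{BLR}.

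\begin{theorem}\label{thm:aut}
Let $\Gamma=\Aut(X)/\langle\sigma\rangle$. Every faithful unitary representation of $\Gamma$ weakly contains $\lambda$, every confined subgroup of $\Gamma$ contains a non-trivial normal subgroup, and every faithful minimal action of $\Gamma$ on a compact Hausdorff space is topologically free.
\end{theorem}

We do not prove an analogue of Theorem~\ref{thm:main} for this group, and we do not classify its characters.

\section{Preliminaries}

\subsection{Positive definite functions}
Let $\Gamma$ be a countable group. The normalised positive definite functions on $\Gamma$ form a compact convex set under pointwise convergence, which is the state space of the full group C*-algebra $C^*(\Gamma)$. The group acts on functions by $(h\cdot\varphi)(g)=\varphi(h^{-1}gh)$, so that $h\cdot\varphi_\xi=\varphi_{\pi(h)\xi}$. A \emph{character} is a normalised positive definite function fixed by this action. For a subgroup $H$, the indicator function $1_H$ equals $\varphi_\xi$ for $\xi=\delta_H\in\ell^2(\Gamma/H)$.

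Representations are unitary and act on non-zero Hilbert spaces. A representation $\pi$ is \emph{faithful} if it is injective on $\Gamma$, and $C^*_\pi(\Gamma)$ is the C*-algebra generated by $\pi(\Gamma)$. The representation $\pi$ weakly contains $\lambda$ if and only if $\delta_e$ is a pointwise limit of convex combinations of functions $\varphi_\xi$, where the $\xi$ are unit vectors of $\pi$. A subgroup $H$ is \emph{confined} if some finite subset of $\Gamma\setminus\{e\}$ meets every conjugate of $H$.

\begin{theorem}[Halperin \cite{Hal}]\label{thm:halperin}
If $P_1,\dots,P_r$ are orthogonal projections on a Hilbert space, then $(P_r\cdots P_1)^n$ converges strongly to the projection onto the intersection of their ranges.
\end{theorem}

We also use two classical facts about $\Alt(n)$ for $n\geq6$. Its non-trivial irreducible representations have dimension at least $n-1$, and its proper subgroups have index at least $n$.

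\subsection{Graphs and shifts of finite type}
Throughout, $E$ is a finite strongly connected graph which is not a single cycle. We write $X$ and $X^+$ for its spaces of two-sided and one-sided infinite paths, and $\sigma$ for the left shift on either. The coordinates of $x$ are $x_i$, and $x_I$ is the path read by $x$ on an interval $I\subseteq\Zz$. The points whose right tail is not eventually periodic are dense in $X$.

For $k\geq2$, the higher edge graph $E^{[k]}$ has the paths of length $k-1$ as vertices and the paths of length $k$ as edges. We identify its edge shifts with $X$ and $X^+$ in the usual way \cite{LM}. A \emph{prime cycle} at a vertex $v$ is a non-empty path from $v$ to $v$ which does not visit $v$ in between. Every cycle at $v$ is a product of prime cycles at $v$ in a unique way.

Let $\cP$ be the set of periodic orbits of $X$, which is countably infinite. For a cycle $p$, let $[p]\in\cP$ be the orbit of $p^\infty=\cdots ppp\cdots$. Distinct prime cycles at the same vertex define distinct orbits. By compactness, two disjoint closed invariant subsets of $X$ have no long subpath in common. In particular,
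\begin{equation}\label{eq:separation}
\text{if $[p]\neq[q]$, then the common subpaths of $p^\infty$ and $q^\infty$ have bounded length.}
\end{equation}
Any finitely many periodic orbits are vertex-disjoint simple cycles in $E^{[k]}$ once $k$ is large.

\subsection{Continuous orbit equivalences and flow equivalences}\label{ssec:facts}
A \emph{continuous orbit equivalence (COE)} is a homeomorphism $\alpha$ of $X^+$ for which there are continuous functions $k,l\colon X^+\to\Zz_{\geq0}$ with
\begin{equation}\label{eq:coe}
\sigma^{k(z)}\alpha(\sigma z)=\sigma^{l(z)}\alpha(z)\qquad(z\in X^+),
\end{equation}
and for which $\alpha^{-1}$ satisfies a relation of the same form. A \emph{cross section} is a clopen subset of $X$ which meets every orbit. We use the following known facts.

\begin{enumerate}[(F1)]
\item The group $\Out(\F(\cG_E))$ is a quotient of the group of COEs. A COE permutes the tail equivalence classes of eventually periodic points, which are indexed by $\cP$, and this defines a faithful action of $\Out(\F(\cG_E))$ on $\cP$ \cite[Propositions~3.3 and~3.7, Corollary~5.3]{BLT}.
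\item For a COE, the sum of $l-k$ along each periodic orbit is positive, and $l-k=c+f-f\circ\sigma$ for some continuous $c\colon X^+\to\Zz_{\geq0}$ and $f\colon X^+\to\Zz$. This expresses the fact that COEs preserve ordered cohomology \cite{MM14}; see \cite[Section~2.7 and Proposition~4.6]{BLT}.
\item The group $\MCG(X)$ acts faithfully on $\cP$. Its elements are exactly the permutations induced by homeomorphisms $\eta\colon C\to C'$ between cross sections which intertwine the first return maps \cite{PS}, \cite[Theorem~2.2 and Corollary~3.3]{BC18}.
\item The kernel of the action of $\Aut(X)$ on $\cP$ is $\langle\sigma\rangle$ \cite[Theorem~2.5]{BK}; see also the proof of \cite[Theorem~3.1]{BC18}.
\end{enumerate}
From now on, we regard these three groups as groups of permutations of $\cP$.

\section{Flow codes}\label{sec:codes}

\subsection{The definition of $\cM$}
For a function $c$ on $X$, define $c_n$ for $n\in\Zz$ by $c_0=0$ and $c_{n+1}(x)=c_n(x)+c(\sigma^nx)$.

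\begin{definition}
A \emph{flow code} is a continuous map $\Phi\colon X\to X$ together with a continuous function $c\colon X\to\Zz_{\geq0}$ such that $\Phi(\sigma x)=\sigma^{c(x)}\Phi(x)$ for all $x$. It is \emph{invertible} if there are a flow code $(\Psi,d)$ and continuous functions $b,b'\colon X\to\Zz$ with
\[
\Psi\Phi(x)=\sigma^{b(x)}x,\qquad \Phi\Psi(y)=\sigma^{b'(y)}y\qquad(x,y\in X).
\]
\end{definition}

A flow code satisfies $\Phi(\sigma^nx)=\sigma^{c_n(x)}\Phi(x)$ for all $n\in\Zz$. It follows that flow codes and invertible flow codes are closed under composition, and that an invertible flow code permutes the orbits of $X$.

Let $\Phi$ be invertible. Computing $\Psi\Phi(\sigma^nx)$ in two ways gives
\begin{equation}\label{eq:cocycle}
d_{c_n(x)}(\Phi x)=n+b(\sigma^nx)-b(x)
\end{equation}
for non-periodic $x$, and hence for all $x$ by continuity. So $c_n\to\pm\infty$ uniformly as $n\to\pm\infty$. In particular, $\Phi$ sends periodic points to periodic points. The same holds for $\Psi$, so $\Phi$ also preserves non-periodicity.

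\begin{definition}
Let $\cM$ be the group of permutations of $\cP$ induced by invertible flow codes.
\end{definition}

For an invertible flow code, put $W(x)=\Phi(x)_{[0,c(x))}$, a possibly empty path. Then
\begin{equation}\label{eq:concat}
\Phi(x)=\cdots W(\sigma^{-1}x)\,W(x)\,W(\sigma x)\cdots,
\end{equation}
where $W(\sigma^ix)$ occupies the interval $[c_i(x),c_{i+1}(x))$. There is an integer $R\geq1$, called a \emph{radius} of $\Phi$, such that $W(x)$ depends only on $x_{[-R,R]}$. Hence $\cM$ is countable.

Suppose that $\Phi$ induces $g\in\cM$, and let $p$ be a cycle. In \eqref{eq:concat}, every copy of $p$ in $x$ which is preceded and followed by $p^R$ contributes the same non-empty cycle $q$, and $[q]=g[p]$. So if $x$ is forward asymptotic to $\omega\in\cP$, then $\Phi(x)$ is forward asymptotic to $g\omega$. Every periodic orbit has a non-periodic point asymptotic to it. Consequently, \emph{two invertible flow codes which agree on the non-periodic orbits induce the same element of $\cM$}.

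\subsection{Three subgroups of $\cM$}
The first part of the next proof is a version of the passage from orbit equivalence to flow equivalence in \cite{MM14,CEOR}.

\begin{proposition}\label{prop:subgroups}
The groups $\Out(\F(\cG_E))$, $\MCG(X)$ and $\Aut(X)/\langle\sigma\rangle$ are contained in $\cM$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a COE, and take $c$ and $f$ from (F2). After adding a constant to $f$, we may assume that $f\geq\max k$. Put $\theta(z)=\sigma^{f(z)}\alpha(z)$. By \eqref{eq:coe},
\[
\theta(\sigma z)=\sigma^{f(\sigma z)-k(z)+l(z)}\alpha(z)=\sigma^{c(z)}\theta(z).
\]
The locally constant function $c$ cannot vanish along arbitrarily long orbit segments, since it would then vanish on a periodic orbit, contrary to (F2). So, viewing $c$ as a function on $X$, we have $c_n\to\pm\infty$ uniformly as $n\to\pm\infty$. The formulas
\[
\Phi(x)_{[c_n(x),\infty)}=\theta(x_{[n,\infty)})\qquad(n\in\Zz)
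\]
are consistent, and they define a flow code $(\Phi,c)$ which acts on $\cP$ as $\alpha$ does. Define $\theta'$ and $\Psi$ in the same way from $\alpha^{-1}$.

Iterating the relation \eqref{eq:coe} for $\alpha^{-1}$ gives continuous functions $k',l'\geq0$ with $\sigma^{k'(z)}\theta'\theta(z)=\sigma^{l'(z)}z$. Put $b=l'-k'$ and $T=\max k'$. Then $\Psi\Phi(x)$ agrees with $\sigma^{b(x)}x$ on $[T,\infty)$. Let $a$ be the function associated with the flow code $\Psi\Phi$, and apply this agreement to $\sigma^{-n}x$. We find that $\Psi\Phi(x)$ agrees with some shift of $x$ on $[T+a_{-n}(x),\infty)$. If the right tail of $x$ is not eventually periodic, this shift must be $\sigma^{b(x)}x$. Since $a_{-n}(x)\to-\infty$, we get $\Psi\Phi(x)=\sigma^{b(x)}x$ on a dense set, and hence everywhere. The same argument applies to $\Phi\Psi$, so $\Phi$ is invertible.

Next, let $\eta\colon C\to C'$ be as in (F3). Let $t(x)\geq0$ be the first entrance time of $x$ into $C$, and put $\Phi(x)=\eta(\sigma^{t(x)}x)$. This is a flow code: $c(x)=0$ for $x\notin C$, and for $x\in C$ the number $c(x)$ is the return time of $\eta(x)$ to $C'$. The same construction for $\eta^{-1}$ gives an inverse.

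Finally, an automorphism is an invertible flow code with $c=1$.
\end{proof}

\subsection{Two lemmas on flow codes}
The first lemma says that a pattern in $x$ can be recognised from the corresponding part of $\Phi(x)$, with a margin which does not depend on the length of the pattern.

\begin{lemma}\label{lem:local}
For every invertible flow code $(\Phi,c)$ there is an integer $B\geq0$ with the following property. Let $x\in X$ and $m\leq0\leq m'$. If $y'\in X$ agrees with $\Phi(x)$ on $[c_m(x)-B,\,c_{m'}(x)+B]$, then $y'=\Phi(x')$ for some $x'$ which agrees with $x$ on $[m,m']$.
\end{lemma}

\begin{proof}
For $t\in\Zz$ and $y\in X$ we have $\Phi(\sigma^{-t}\Psi y)=\sigma^{a(t,y)}y$, where $a(t,y)=c_{-t}(\Psi y)+b'(y)$. Since $\sigma^{-b(x)}\Psi\Phi(x)=x$, it follows that $a(b(x),\Phi x)=0$ for non-periodic $x$, and hence for all $x$. Choose $B$ such that $d(y)$, $a(t,y)$ and the coordinate $\Psi(y)_t$ depend only on $y_{[-B,B]}$ whenever $|t|\leq\max|b|$.

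Let $x$ and $y'$ be as in the statement. Put $y=\Phi(x)$ and $x'=\sigma^{-b(x)}\Psi(y')$. Then $a(b(x),y')=a(b(x),y)=0$, so $\Phi(x')=y'$. Let $m\leq i\leq m'$ and $j=c_i(x)$. By the choice of $B$ and \eqref{eq:cocycle},
\[
d_j(y')=d_j(y)=i+b(\sigma^ix)-b(x).
\]
Thus $\Psi(\sigma^jy')=\sigma^{i+b(\sigma^ix)}x'$ and $\Psi(\sigma^jy)=\sigma^{i+b(\sigma^ix)}x$. The points $\sigma^jy'$ and $\sigma^jy$ agree on $[-B,B]$. Comparing the coordinates at $-b(\sigma^ix)$ gives $x'_i=x_i$.
\end{proof}

\begin{lemma}\label{lem:free}
For every finite set $F\subseteq\cM\setminus\{e\}$, infinitely many periodic orbits are moved by every element of $F$.
\end{lemma}

\begin{proof}
Let $A=\{[p_1],\dots,[p_s]\}$ be a set of $s\geq2$ periodic orbits. Choose non-empty paths $\gamma_i$ such that $p_1\gamma_1\cdots p_s\gamma_s$ is a cycle, and put $\omega_n=[p_1^n\gamma_1\cdots p_s^n\gamma_s]$. By \eqref{eq:separation}, the sequence $(\omega_n)$ has no constant subsequence.

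We claim that every $g\in\cM$ with $gA\not\subseteq A$ moves $\omega_n$ for all large $n$. Suppose that $g[p_i]=[q]\notin A$. For each fixed $j$, the orbit $g\omega_n$ contains the path $q^j$ for all large $n$, by \eqref{eq:concat}. On the other hand, when $n$ is large, an occurrence of $q^j$ in $\omega_n$ meets at most one connecting path. It therefore contains a subpath of some $p_t^\infty$ of length at least $(j|q|-\max_t|\gamma_t|)/2$. By \eqref{eq:separation}, this is impossible if $j$ was chosen large enough. This proves the claim.

If $g\omega\neq\omega$, we can apply the claim to $A=\{\omega,\omega'\}$ with $\omega'\notin\{\omega,g\omega\}$. So every $g\neq e$ moves infinitely many orbits. We can therefore choose orbits $\omega_g$, for $g\in F$, such that the $2|F|$ orbits $\omega_g$ and $g\omega_g$ are distinct. Now apply the claim to a set $A$ which contains all the $\omega_g$ and none of the $g\omega_g$.
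\end{proof}

\section{Marker groups}\label{sec:markers}

\subsection{Permutations of prime cycles}
Let $v$ be a vertex of some $E^{[k]}$, and let $\cL_v$ be the set of prime cycles at $v$ in that graph. Distinct occurrences of elements of $\cL_v$ in a path occupy disjoint intervals. So a finitely supported permutation $\kappa$ of $\cL_v$ acts on $\cP$ by replacing all occurrences of each $w\in\cL_v$ with $\kappa(w)$. This action is faithful, because $\kappa[w]=[\kappa(w)]$ for $w\in\cL_v$.

\begin{lemma}\label{lem:marker}
Every finitely supported permutation $\kappa$ of $\cL_v$ lies in $\Out(\F(\cG_E))$ and in $\MCG(X)$. If $\kappa$ preserves lengths, then it is induced by an automorphism of $X$.
\end{lemma}

\begin{proof}
Let $D$ be the support of $\kappa$. Replacing all complete occurrences of elements of $D$ defines a homeomorphism $\alpha$ of $X^+$, whose inverse comes from $\kappa^{-1}$. If $z$ begins with $w\in D$, then $\sigma^{|w|-1}\alpha(\sigma z)=\sigma^{|\kappa(w)|}\alpha(z)$. Otherwise $\alpha(\sigma z)=\sigma\alpha(z)$. So $\alpha$ is a COE.

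Let $C$ be the set of $x\in X$ in which no occurrence of an element of $D$ covers both $-1$ and $0$. This is a cross section, and the replacement defines a homeomorphism of $C$ which commutes with the first return map. So $\kappa\in\MCG(X)$ by (F3). If $\kappa$ preserves lengths, then the replacement can be made in place, and it commutes with $\sigma$.
\end{proof}

\begin{definition}
Let $v$ be a vertex of $E^{[k]}$ and let $\omega\in\cP$. We call $(v,\omega)$ a \emph{test pair} if there are distinct prime cycles $p$ and $r$ at some vertex $u$ of $E^{[k]}$ such that $\omega=[p]$ and neither $p$ nor $r$ visits $v$. A vertex is \emph{thin} if it belongs to a test pair.

If $v$ is thin, then $\cL_v$ is infinite, and we let $S_v\leq\cM$ be the group of even finitely supported permutations of $\cL_v$. Let $N_0$ be the group generated by all the $S_v$, and let $A_0\leq N_0$ be the group generated by their length-preserving elements.
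\end{definition}

Each $S_v$ is an infinite simple group. By Proposition~\ref{prop:subgroups} and Lemma~\ref{lem:marker},
\begin{equation}\label{eq:sandwich}
N_0\leq\Out(\F(\cG_E))\leq\cM,\qquad N_0\leq\MCG(X)\leq\cM,\qquad A_0\leq\Aut(X)/\langle\sigma\rangle\leq\cM.
\end{equation}

\begin{lemma}\label{lem:thin}
Every periodic orbit belongs to a test pair. For all large $k$, every vertex of $E^{[k]}$ is thin.
\end{lemma}

\begin{proof}
Let $x$ be a non-periodic point which is asymptotic to $\omega\in\cP$ in both directions. Suppose that $\omega$ is a simple cycle in $E^{[k]}$, and that $x$ does not visit the vertex $v$ of $E^{[k]}$. The edges used by $x$ form a strongly connected graph which properly contains the cycle $\omega$. So one of these edges starts at a vertex $u$ of $\omega$ without belonging to $\omega$, and it extends within this graph to a prime cycle $r$ at $u$. Hence $(v,\omega)$ is a test pair.

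Every $\omega=[p]$ admits such a point $x$: insert into $p^\infty$ a cycle which does not occur in $p^\infty$. The orbit closure of $x$ is a proper subset of $X$, so $x$ misses some vertex of $E^{[k]}$ for all large $k$. This proves the first statement.

For the second, choose distinct prime cycles $a$ and $b$ at a vertex of $E$. The points $\cdots aabaa\cdots$ and $\cdots bbabb\cdots$ have disjoint orbit closures. So for large $k$, each vertex of $E^{[k]}$ is missed by one of them.
\end{proof}

\subsection{High transitivity and non-amenability}
Transitivity on $\cP$ was proved for $\Out(\F(\cG_E))$ in \cite{BLT}, and high transitivity for $\MCG(X)$ in \cite[Theorem~3.4]{BC18}. We need the corresponding statement for $N_0$.

\begin{proposition}\label{prop:transitive}
The action $N_0\acts\cP$ is $n$-transitive for every $n$.
\end{proposition}

\begin{proof}
Let $A\subseteq\cP$ be finite, and let $\omega\neq\omega'$ lie outside $A$. It suffices to find an element of $N_0$ which fixes $A$ pointwise and sends $\omega$ to $\omega'$. Choose $k$ such that all vertices of $E^{[k]}$ are thin and the orbits in $A\cup\{\omega,\omega'\}$ are vertex-disjoint simple cycles. Let $v$ be a vertex of $\omega$ and $v'$ a vertex of $\omega'$. Then $S_v$ and $S_{v'}$ fix $A$ pointwise.

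Let $\gamma$ be a shortest path from $v$ to $v'$, and $\gamma'$ a shortest path from $v'$ to $v$. Then $\gamma\gamma'\in\cL_v$ and $\gamma'\gamma\in\cL_{v'}$. Since $\omega$ is given by an element of $\cL_v$, some element of $S_v$ sends $\omega$ to $[\gamma\gamma']$. Likewise, some element of $S_{v'}$ sends $[\gamma\gamma']=[\gamma'\gamma]$ to $\omega'$.
\end{proof}

\begin{proposition}\label{prop:nonamenable}
There is no $N_0$-invariant mean on $\cP$. In particular, $N_0$ is non-amenable.
\end{proposition}

\begin{proof}
Choose $k$ such that all vertices of $E^{[k]}$ are thin, and let $s$ be the number of these vertices. Let $\cP_v$ be the set of periodic orbits which visit $v$ with frequency at least $1/s$. These finitely many sets cover $\cP$.

Let $D$ be the finite set of $w\in\cL_v$ with $|w|\leq2s$. For $\omega\in\cP_v$, the prime cycles at $v$ which make up one period have average length at most $s$. So more than half of them lie in $D$. Choose $\kappa_1,\kappa_2,\ldots\in S_v$ such that the sets $\kappa_i(D)$ are pairwise disjoint. Then the sets $\kappa_i\cP_v$ are pairwise disjoint. An invariant mean would therefore vanish on every $\cP_v$, which is impossible.
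\end{proof}

\subsection{Commuting conjugates}
Fix a test pair $(v,\omega)$, with $u$, $p$ and $r$ as in the definition. In this subsection, paths and coordinates refer to the graph $E^{[k]}$ containing $v$. Let $\gamma$ be a shortest path from $v$ to $u$, and $\gamma'$ a shortest path from $u$ to $v$. For $n\geq6$ and $M\geq1$, put
\[
w_j=\gamma\,p^{M+j}\,r\,p^{M+n-j}\,\gamma'\quad(1\leq j\leq n),\qquad D_{n,M}=\{w_1,\dots,w_n\}.
\]
These are $n$ distinct elements of $\cL_v$ of the same length. Hence $K_{n,M}=\Alt(D_{n,M})$ is a copy of $\Alt(n)$ inside $S_v\cap A_0$. We let its elements act on $X$ as automorphisms, and on the indices by $\kappa(w_j)=w_{\kappa(j)}$.

\begin{proposition}\label{prop:commute}
Let $n\geq6$, and let $g\in\cM$ satisfy $g\omega\neq\omega$. Then $K_{n,M}$ commutes elementwise with $gK_{n,M}g^{-1}$ for all sufficiently large $M$.
\end{proposition}

\begin{proof}
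Let $(\Phi,c)$ be an invertible flow code inducing $g$. Let $R$ be a radius of $\Phi$, let $B$ be given by Lemma~\ref{lem:local}, and let $M>2R$. Fix $\kappa,\kappa'\in K_{n,M}$. We shall describe both $\kappa$ and $g\kappa'g^{-1}$ as replacements made in place, and show that these replacements do not interfere.

\emph{Step 1: sites of the first kind.}
Put $t_j=p^{R+j}rp^{R+n-j}$, and let $\ell$ be the common length of these paths. Then $w_j=\gamma p^{M-R}t_jp^{M-R}\gamma'$. Let $U_j=\{x\in X: x_{[m,m']}=w_j\}$, where $m<0<m'$ are chosen such that $t_j$ occupies $[0,\ell)$.

If $\sigma^ix\in U_j$, we say that $x$ has a \emph{site of the first kind} at $i$, with \emph{type} $j$, \emph{core} $[i,i+\ell)$ and \emph{window} $[i+m,i+m']$. Distinct sites have disjoint windows. The point $\kappa x$ is obtained from $x$ by writing $t_{\kappa(j)}$ on the core of each site of type $j$. It has its sites of the first kind at the same positions as $x$.

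\emph{Step 2: sites of the second kind.}
Let $q$ be the cycle contributed to \eqref{eq:concat} by a copy of $p$ which is preceded and followed by $p^R$. Then $[q]=g\omega\neq[p]$. Let $s$ be the path contributed by a copy of $p^Rrp^R$ which is preceded and followed by $p^R$. For $x\in U_j$, the interval $[0,\ell)$ contributes
\[
s_j=q^j\,s\,q^{n-j}.
\]
The length $\ell'\geq1$ of this path is independent of $j$ and $M$. In $\Phi(x)$, it occupies $[0,\ell')$, and it is preceded and followed by $q^{M-2R}$.

If $\sigma^ay=\Phi(x)$ for some $x\in U_j$, we say that $y$ has a \emph{site of the second kind} at $a$, with type $j$ and core $[a,a+\ell')$. We choose one such $x$, and define the window of the site to be $[a+c_m(x)-B,\,a+c_{m'}(x)+B]$. For sites of either kind, we have:
\begin{itemize}
\item[$(*)$] If $y'$ agrees with $y$ on the window of a site of $y$, then $y'$ has a site of the same kind and type at the same position.
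\end{itemize}
This is clear for the first kind, and it is Lemma~\ref{lem:local} for the second.

\emph{Step 3: the action of $g\kappa'g^{-1}$.}
Let $x$ be non-periodic and put $y=\Phi(x)$. We claim that $y$ has a site of the second kind and of type $j$ at $a$ if and only if $a=c_i(x)$ for some $i$ with $\sigma^ix\in U_j$. One direction is clear. Conversely, suppose that $\sigma^ay=\Phi(x')$ with $x'\in U_j$. Since $\Phi$ is injective on orbits, $x'=\sigma^ix$ for some $i$. Then $\sigma^ay=\sigma^{c_i(x)}y$, and so $a=c_i(x)$ because $y$ is non-periodic.

The cores of the second kind in $y$ are therefore the pairwise disjoint non-empty intervals $[c_i(x),c_{i+\ell}(x))$, and each has a unique type. Every non-periodic point is a shift of such a $y$. So for non-periodic $y$, we can define $\Lambda y$ by writing $s_{\kappa'(j)}$ on each core of the second kind and of type $j$. The map $\Lambda$ commutes with $\sigma$.

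Now shift $x$ so that $0$ lies in no core of the first kind. All the $t_j$ begin and end with $p^R$, so $W(\sigma^i\kappa'x)=W(\sigma^ix)$ for every $i$ outside these cores. A core of type $j$ contributes $s_j$ to $\Phi(x)$ and $s_{\kappa'(j)}$ to $\Phi(\kappa'x)$, and these paths have the same length. Hence
\[
\Lambda\Phi(x)=\Phi(\kappa'x),
\]
and $c_i(\kappa'x)=c_i(x)$ whenever $x$ has a site of the first kind at $i$. It follows that $\Lambda$ acts on the non-periodic orbits as the flow code $\Phi\kappa'\Psi$ does. It also follows that $\Lambda y$ has its sites of the second kind at the same positions as $y$.

\emph{Step 4: for large $M$, a core of one kind never meets a window of the other kind in the same point.}
Each window consists of five consecutive intervals: an end piece, a run, the core, a run, and an end piece. The runs have length at least $M-2R$. They read powers of $p$ for the first kind and powers of $q$ for the second. The core and the end pieces have length at most a constant $C$ which is independent of $M$. Indeed, for the second kind, an end piece has length at most $(|\gamma|+|\gamma'|+R|p|)\max c+B+1$.

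Suppose that a position $z$ lies in the core of a window $J$ and also in a window $J'$ of the other kind. Since $J'$ has length at least $2(M-2R)$, it contains an interval $I$ of length $M-2R$ which has $z$ as an endpoint. This interval lies in the union of the core and the runs of $J$. Remove from $I$ the core of $J$, the core of $J'$ and the two end pieces of $J'$. At most five intervals remain, so one of them has length at least $(M-2R-4C)/5$. It lies in a run of $J$ and in a run of $J'$, so it carries a common subpath of $p^\infty$ and $q^\infty$. For large $M$, this contradicts \eqref{eq:separation}. The required size of $M$ does not depend on $\kappa$ or $\kappa'$.

\emph{Step 5: conclusion.}
Let $M$ be as in Step 4, and let $y$ be non-periodic. The points $y$ and $\Lambda y$ have the same cores of the second kind, and they agree outside these cores. By Step 4, applied to both points, they agree on every window of the first kind of either point. By $(*)$, they have the same sites of the first kind, with the same types. In the same way, $y$ and $\kappa y$ have the same sites of the second kind, with the same types.

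Thus $\kappa\Lambda y$ and $\Lambda\kappa y$ are both obtained from $y$ by making the same replacements on the same disjoint cores, and so they are equal. The flow codes $\kappa$ and $\Phi\kappa'\Psi$ therefore commute on the non-periodic orbits. Hence $\kappa$ and $g\kappa'g^{-1}$ commute in $\cM$.
\end{proof}

\section{Averaging}\label{sec:averaging}

\subsection{Two estimates in the full group C*-algebra}
In this subsection, $\Gamma$ is any countable group, and norms are taken in $C^*(\Gamma)$. For a finite subgroup $K$, put
\[
Q_K=\frac1{|K|}\sum_{k\in K}k,\qquad \Av_K(a)=\frac1{|K|}\sum_{k\in K}kak^{-1},\qquad K\cdot\varphi=\frac1{|K|}\sum_{k\in K}k\cdot\varphi.
\]
Then $(K\cdot\varphi_\xi)(g)=\langle\pi(\Av_K(g))\xi,\xi\rangle$.

\begin{lemma}\label{lem:schur}
Let $K\leq\Gamma$ be isomorphic to $\Alt(n)$ with $n\geq6$, and suppose that $K$ commutes elementwise with $gKg^{-1}$. Then
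\[
\|\Av_K(g)-Q_KgQ_K\|\leq\frac1{n-1}.
\]
\end{lemma}

\begin{proof}
Consider $a=|K|^{-1}\sum_{k}k\otimes k^{-1}$ in the finite-dimensional C*-algebra $\Cz[K\times K]$. Let $\rho$ and $\rho'$ be irreducible representations of $K$. By the Schur orthogonality relations, $(\rho\otimes\rho')(a)=0$ if $\rho$ and $\rho'$ are inequivalent, while $(\rho\otimes\rho)(a)$ is the flip of the two tensor factors divided by $\dim\rho$. Hence $\|a-Q_K\otimes Q_K\|\leq1/(n-1)$.

By assumption, $k\otimes k'\mapsto k\,gk'g^{-1}$ defines a $*$-homomorphism $\Cz[K\times K]\to C^*(\Gamma)$. It sends $a$ to $\Av_K(g)g^{-1}$ and $Q_K\otimes Q_K$ to $Q_KgQ_Kg^{-1}$.
\end{proof}

The estimate survives when a few arbitrary points are added to the set being permuted.

\begin{lemma}\label{lem:enlarge}
Let $K\leq\Gamma$ be a copy of $\Alt(D)$ for a finite set $D$, and let $L=\Alt(D_1)\leq K$ for a subset $D_1\subseteq D$. Put $n=|D_1|$, and suppose that $|D\setminus D_1|\leq m$ and $n\geq m+6$. If $L$ commutes elementwise with $gLg^{-1}$, then
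\[
\|\Av_K(g)-Q_KgQ_K\|\leq\frac{1+(m+1)^m}{n-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $|D\setminus D_1|=m$. Since $\Av_K=\Av_K\circ\Av_L$, Lemma~\ref{lem:schur} gives
\[
\|\Av_K(g)-\Av_K(Q_LgQ_L)\|\leq\frac1{n-1}.
\]
The element $f=Q_L-Q_K$ is a projection orthogonal to $Q_K$. We have $\Av_K(fgQ_K)=Q_KfgQ_K=0$, and similarly $\Av_K(Q_Kgf)=0$. Therefore
\[
\Av_K(Q_LgQ_L)=Q_KgQ_K+\Av_K(fgf).
\]
For unit vectors $\xi$ and $\zeta$ in any representation, the Cauchy--Schwarz inequality gives
\[
|\langle\Av_K(fgf)\xi,\zeta\rangle|\leq\frac1{|K|}\sum_{k\in K}\|fk^{-1}\xi\|\,\|fk^{-1}\zeta\|\leq\|\Av_K(f)\|.
\]
It remains to bound $\|\Av_K(f)\|$. This element is central in $\Cz[K]$. It vanishes in the trivial representation, and in any other irreducible representation $\rho$ it is the scalar $\dim\rho^L/\dim\rho$, where $\rho^L$ is the space of $L$-invariant vectors. Here $\dim\rho\geq n-1$.

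The sum of the numbers $(\dim\rho^L)^2$ over all irreducible $\rho$ is the number of $L$-orbits on $K/L$. We identify $K/L$ with the set of injective $m$-tuples in $D$. Since $L$ is $m$-transitive on $D_1$, the orbit of a tuple is determined by recording, for each entry, either its value in $D\setminus D_1$ or the fact that it lies in $D_1$. So there are at most $(m+1)^m$ orbits, and $\|\Av_K(f)\|\leq(m+1)^m/(n-1)$.
\end{proof}

\subsection{Averaging pairs}
For the rest of this section, let $\Gamma$ be any group with $N_0\leq\Gamma\leq\cM$, and let $N$ be the normal closure of $N_0$ in $\Gamma$.

\begin{definition}
An \emph{averaging pair} is a pair $(S,\omega)=(hS_vh^{-1},h\omega_0)$, where $h\in\Gamma$ and $(v,\omega_0)$ is a test pair. In any representation, $P_S$ denotes the projection onto the $S$-invariant vectors.
\end{definition}

There are countably many averaging pairs, and their groups generate $N$.

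\begin{proposition}\label{prop:pair}
For every averaging pair $(S,\omega)$, there is an increasing sequence of finite groups $K_i$ with union $S$ such that
\[
\|\Av_{K_i}(g)-Q_{K_i}gQ_{K_i}\|\to0\qquad\text{for all $g\in\Gamma$ with $g\omega\neq\omega$}.
\]
Consequently, $(K_i\cdot\varphi_\xi)(g)\to\varphi_{P_S\xi}(g)$ for all such $g$ and every vector $\xi$ in every representation of $\Gamma$.
\end{proposition}

\begin{proof}
After conjugating, we may assume that $S=S_v$ and that $(v,\omega)$ is a test pair. Enumerate $\cL_v$, and enumerate the elements of $\Gamma$ which move $\omega$ as $g_1,g_2,\dots$. We construct finite sets $\emptyset=D^{(0)}\subseteq D^{(1)}\subseteq\cdots$ in $\cL_v$.

Given $D^{(i-1)}$, let $D'$ be its union with the first $i$ elements of $\cL_v$, and put $m=|D'|$. Choose $n\geq m+6$ with $(1+(m+1)^m)/(n-1)<1/i$. By Proposition~\ref{prop:commute}, there is an $M$ such that $K_{n,M}$ commutes with its conjugates by $g_1,\dots,g_i$. Put $D^{(i)}=D'\cup D_{n,M}$ and $K_i=\Alt(D^{(i)})$. By Lemma~\ref{lem:enlarge}, the norm in the statement is less than $1/i$ for $g=g_1,\dots,g_i$.

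The last assertion holds because $\pi(Q_{K_i})$ decreases strongly to $P_S$ in every representation $\pi$.
\end{proof}

Proposition~\ref{prop:pair} gives no information on the stabiliser of $\omega$. When we average repeatedly, we must check that the resulting errors do not spread. To do so, we apply the same proposition to the permutation representation on $\ell^2(\cP)$. For a function $\varphi$ on $\Gamma$, let $\cC(\varphi)$ be the closed convex hull of $\{h\cdot\varphi:h\in N\}$.

\begin{lemma}\label{lem:iterate}
Let $\xi$ be a unit vector in a representation of $\Gamma$, and let $(S_1,\omega_1),\dots,(S_r,\omega_r)$ be averaging pairs. Put $\zeta=P_{S_r}\cdots P_{S_1}\xi$. Then there is $\psi\in\cC(\varphi_\xi)$ such that $\psi(g)=\varphi_\zeta(g)$ for every $g\in\Gamma$ which moves each of $\omega_1,\dots,\omega_r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\psi'$ and $\zeta'$ be obtained from the first $r-1$ pairs, and let $\chi_j$ be the indicator function of the stabiliser of $\omega_j$ in $\Gamma$. Then $|\psi'-\varphi_{\zeta'}|\leq2\sum_{j<r}\chi_j$ on all of $\Gamma$. Let $(K_i)$ be the sequence given by Proposition~\ref{prop:pair} for $(S_r,\omega_r)$. Averaging the inequality gives
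\begin{equation}\label{eq:error}
|K_i\cdot\psi'-K_i\cdot\varphi_{\zeta'}|\leq2\sum_{j<r}K_i\cdot\chi_j.
\end{equation}

Let $g$ move each of $\omega_1,\dots,\omega_r$. We have $\chi_j=\varphi_{\delta_{\omega_j}}$ for the vector $\delta_{\omega_j}\in\ell^2(\cP)$. Since $S_r$ is infinite and simple, each of its orbits is a point or is infinite. So $P_{S_r}\delta_{\omega_j}$ is either $\delta_{\omega_j}$ or $0$. In both cases, Proposition~\ref{prop:pair} shows that $(K_i\cdot\chi_j)(g)\to0$. It also shows that $(K_i\cdot\varphi_{\zeta'})(g)\to\varphi_\zeta(g)$.

By \eqref{eq:error}, we get $(K_i\cdot\psi')(g)\to\varphi_\zeta(g)$. The functions $K_i\cdot\psi'$ lie in the compact set $\cC(\varphi_\xi)$, and any cluster point $\psi$ has the required property.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:general}
Let $N_0\leq\Gamma\leq\cM$, and let $N$ be the normal closure of $N_0$ in $\Gamma$. Let $\xi$ be a unit vector in a representation $\pi$ of $\Gamma$, and let $P$ be the projection onto the $N$-invariant vectors. Then
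\[
\varphi_{P\xi}+(1-\|P\xi\|^2)\,\delta_e\in\cC(\varphi_\xi).
\]
\end{theorem}

\begin{proof}
Let $F\subseteq\Gamma\setminus\{e\}$ be finite, and let $\eps>0$. Enumerate the averaging pairs. The projections onto the vectors fixed by the groups of the first $j$ pairs decrease strongly to $P$ as $j\to\infty$. By Theorem~\ref{thm:halperin}, there are therefore averaging pairs $(S_1,\omega_1),\dots,(S_r,\omega_r)$, possibly with repetitions, such that $\zeta=P_{S_r}\cdots P_{S_1}\xi$ satisfies $\|\zeta-P\xi\|<\eps$. Let $\psi\in\cC(\varphi_\xi)$ be given by Lemma~\ref{lem:iterate}.

By Lemma~\ref{lem:free} and Proposition~\ref{prop:transitive}, there is $h\in N_0$ such that each $h\omega_j$ is moved by every element of $F$. For $g\in F$, the element $h^{-1}gh$ then moves each $\omega_j$, and so
\[
(h\cdot\psi)(g)=\varphi_\zeta(h^{-1}gh)=\varphi_{\pi(h)\zeta}(g).
\]
Since $\pi(h)$ fixes $P\xi$, we have $\|\pi(h)\zeta-P\xi\|<\eps$. Thus $h\cdot\psi\in\cC(\varphi_\xi)$ differs from $\varphi_{P\xi}$ by less than $2\eps$ on $F$, and it takes the value $1$ at $e$. As $F$ and $\eps$ were arbitrary, the theorem follows.
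\end{proof}

\begin{corollary}\label{cor:normal}
Every non-trivial subgroup of $\Gamma$ which is normalised by $N$ contains $N$. In particular, $N$ is simple, and it is the smallest non-trivial normal subgroup of $\Gamma$.
\end{corollary}

\begin{proof}
Let $H$ be such a subgroup, and let $\xi=\delta_H\in\ell^2(\Gamma/H)$. Then $\cC(\varphi_\xi)=\{1_H\}$. By Theorem~\ref{thm:general}, $\varphi_{P\xi}(g)=1$ for every $g\in H\setminus\{e\}$. This forces $\|P\xi\|=1$. So $\xi$ is $N$-invariant, which means that $N\leq H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine \eqref{eq:sandwich}, Theorem~\ref{thm:general} and Corollary~\ref{cor:normal}.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Weak containment and confined subgroups}
The results of this subsection need only the length-preserving markers.

\begin{proposition}\label{prop:faithful}
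Let $A_0\leq\Gamma\leq\cM$.
\begin{enumerate}[(1)]
\item Every faithful representation of $\Gamma$ weakly contains $\lambda$.
\item Every confined subgroup of $\Gamma$ contains a non-trivial normal subgroup of $\Gamma$.
\item Every faithful minimal action of $\Gamma$ on a compact Hausdorff space is topologically free.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\subseteq\Gamma\setminus\{e\}$ be finite, and let $n\geq6$. By Lemmas~\ref{lem:free} and~\ref{lem:thin}, there is a test pair $(v,\omega)$ such that every element of $F$ moves $\omega$. Proposition~\ref{prop:commute} and Lemma~\ref{lem:schur} then give a copy $K\leq A_0$ of $\Alt(n)$ such that
\begin{equation}\label{eq:basic}
|(K\cdot\varphi_\xi)(g)|\leq\|\pi(Q_K)\xi\|^2+\frac1{n-1}\qquad(g\in F)
\end{equation}
for every unit vector $\xi$ in every representation $\pi$ of $\Gamma$.

(1): If $\pi$ is faithful, then $\pi(Q_K)\neq1$, so we can choose $\xi$ with $\pi(Q_K)\xi=0$. Then $|K\cdot\varphi_\xi|\leq1/(n-1)$ on $F$. Since $F$ and $n$ are arbitrary, $\pi$ weakly contains $\lambda$.

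(2): Suppose that $F$ meets every conjugate of $H$, and take $n>2|F|+5$. Let $H'$ be a conjugate of $H$ which does not contain $K$. The vector $\xi=\delta_{H'}\in\ell^2(\Gamma/H')$ satisfies $\|Q_K\xi\|^2=[K:K\cap H']^{-1}\leq1/n$. By \eqref{eq:basic},
\[
1\leq\frac1{|K|}\sum_{k\in K}|F\cap kH'k^{-1}|=\sum_{g\in F}(K\cdot1_{H'})(g)\leq\frac{2|F|}{n-1}<1,
\]
which is absurd. So the intersection of all conjugates of $H$ contains $K$.

(3): Let $\Gamma\acts Z$ be minimal, and suppose that some $g\neq e$ fixes a non-empty open set pointwise. Finitely many translates of this set cover $Z$. So there is a finite set of conjugates of $g$ which meets every point stabiliser, and the stabiliser of any $z\in Z$ is confined. By (2), it contains a non-trivial normal subgroup of $\Gamma$. This subgroup fixes the dense orbit of $z$ pointwise, so the action is not faithful. Thus, for a faithful minimal action, the fixed set of every $g\neq e$ is nowhere dense. Topological freeness follows from the Baire category theorem.
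\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Combine \eqref{eq:sandwich} and Proposition~\ref{prop:faithful}.
\end{proof}

\subsection{Averaging in norm}
In the presence of a spectral gap, Theorem~\ref{thm:general} gives Powers averaging in norm. The deduction is the Hahn--Banach argument used by Haagerup for the regular representation \cite{Haa}.

\begin{proposition}\label{prop:norm}
Let $\Gamma$ and $N$ be as in Theorem~\ref{thm:general}, and let $\pi$ be a representation such that $\pi|_N$ has no almost invariant vectors. Then $\delta_e$ defines a tracial state $\tau$ on $C^*_\pi(\Gamma)$. For every $a\in C^*_\pi(\Gamma)$, the norm closed convex hull of $\{\pi(h)a\pi(h)^*:h\in N\}$ contains $\tau(a)1$.
\end{proposition}

\begin{proof}
The GNS representation of a state $\varphi$ on $C^*_\pi(\Gamma)$ is weakly contained in $\pi$, so it has no non-zero $N$-invariant vectors. By Theorem~\ref{thm:general}, $\delta_e\in\cC(\varphi)$. In particular, $\delta_e$ defines a state $\tau$ on $C^*_\pi(\Gamma)$.

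Let $\varphi_1,\dots,\varphi_s$ be states. Since $\tau$ is invariant and the state space is compact, we can average one coordinate at a time. This shows that the closed convex hull of the diagonal $N$-orbit of $(\varphi_1,\dots,\varphi_s)$ contains $(\tau,\dots,\tau)$. Every bounded functional $f$ is a linear combination of states. Hence $f(1)\tau$ lies in the weak$^*$ closed convex hull of the $N$-orbit of $f$. So no bounded functional strictly separates $\tau(a)1$ from the convex hull of the $N$-conjugates of $a$, and the Hahn--Banach theorem gives the result.
\end{proof}

\subsection{Characters, stabilisers and ideals}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A representation or an action of $\Gamma$ which is non-trivial on $N$ is faithful, by Corollary~\ref{cor:normal}. So (1) and (2) follow from Proposition~\ref{prop:faithful} and Corollary~\ref{cor:normal}.

(3): If $\varphi_\xi$ is a character, then $\cC(\varphi_\xi)=\{\varphi_\xi\}$. So $\varphi_\xi=\varphi_{P\xi}+(1-\|P\xi\|^2)\delta_e$ by Theorem~\ref{thm:main}. The positive definite function $\varphi_{P\xi}$ is therefore invariant under conjugation, and it is constant on the cosets of $N$.

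(4): Let $\Gamma\acts(Z,\mu)$ preserve the probability measure $\mu$. The set of points fixed by $N$ is invariant. We may discard it, and assume that $N$ fixes no point. Since $N$ is infinite and simple, all its orbits are then infinite. So the representation of $\Gamma$ on $\int_Z^\oplus\ell^2(\Gamma z)\,d\mu(z)$ has no non-zero $N$-invariant vectors. For the vector $\xi=(\delta_z)_z$, the function $\varphi_\xi(g)=\mu(\{z:gz=z\})$ is a character. By Theorem~\ref{thm:main}, it equals $\delta_e$, so the action is essentially free.

(5): The Dixmier property and the uniqueness of the trace are immediate from Proposition~\ref{prop:norm}. Let $I$ be a proper closed ideal of $C^*_\pi(\Gamma)$, and let $a\in I$. The same proposition gives $\tau(a^*a)1\in I$, so $\tau(a^*a)=0$. The canonical trace on $C^*_r(\Gamma)$ is faithful. Hence $I$ lies in the kernel of the canonical surjection $C^*_\pi(\Gamma)\to C^*_r(\Gamma)$, and this kernel is the unique maximal ideal.

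(6): The group $N$ is simple by Corollary~\ref{cor:normal} and non-amenable by Proposition~\ref{prop:nonamenable}. In particular, (5) applies to $\pi=\lambda$.

The proofs of (1)--(5) apply to every group between $N_0$ and $\cM$. So they apply to $N$, in which $N_0$ has normal closure $N$. By (3), the characters of $N$ are the convex combinations of $1$ and $\delta_e$. By (5), the kernel of the regular representation is a maximal ideal of $C^*(N)$. By (1), every proper closed ideal other than the augmentation ideal is contained in it. These two maximal ideals are distinct, since $N$ is non-trivial.

It remains to check the conditions defining charfiniteness in \cite{BBHP}. By Theorem~\ref{thm:general}, every non-empty compact convex invariant set of normalised positive definite functions on $N$ contains a character. The amenable radical of $N$ is trivial. Of the two extremal characters, $1$ is finite-dimensional, while $\delta_e$ is supported on the amenable radical and is not amenable. Finally, all finite-dimensional representations of $N$ are trivial by (1). Hence $N$ is charfinite.
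\end{proof}

\end{document}
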